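\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oW}{\overline{W}}
\newcommand{\Hq}{C^{\ast}_{r,q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Rigidity of boundary embeddings]{Rigidity of the boundary embeddings of Hecke C$^\ast$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klisse showed that certain Coxeter groups $W$ act on their combinatorial boundary $\partial W$ by a boundary action, and he mapped the Hecke C$^\ast$-algebras of $W$ into $C(\partial W)\rtimes_r W$. We prove a version of his boundary theorem for every Hecke parameter $q$: for an infinite Coxeter group of finite rank, the crossed product is an essential extension of the image of the Hecke C$^\ast$-algebra if and only if $W$ is irreducible and non-affine. This answers his question whether the resulting embedding of injective envelopes is surjective. A similar statement holds in infinite rank.

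For $q\neq1$ we obtain a stronger form of rigidity, which fails for the group algebra. The regular representation of the crossed product at a generic boundary point remains irreducible on the Hecke algebra, and it is the only completely positive extension of this restriction. If $W$ is word hyperbolic and no parameter equals $1$, this happens exactly at the points whose image in the Gromov boundary has trivial stabilizer.
\end{abstract}


\maketitle

\section*{Introduction}

The weak order of a finite rank Coxeter system $(W,S)$ defines an equivariant compactification $\oW$ of $W$ with boundary $\partial W=\oW\setminus W$. It was studied by Klisse \cite{Klisse}, who also identified it with the minimal combinatorial compactification of Caprace and L\'ecureux \cite{CL}. By \cite[Theorem 0.4]{Klisse}, the action $W\curvearrowright\partial W$ is a topologically free boundary action for irreducible right-angled systems of rank at least three, and for non-amenable systems which are small at infinity. Ma, Wang and Yang \cite[Theorem C]{MWY} have since extended this to all irreducible systems of non-affine type.

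Boundary actions have an operator algebraic meaning. By work of Hamana \cite{Hamana2} and of Kalantar and Kennedy \cite{KK}, the crossed product of a $W$-boundary is an \emph{essential} extension of $C_r^\ast(W)$. In other words, it lies inside the injective envelope $I(C_r^\ast(W))$. For the Gromov boundary of a free group this was proved by Ozawa \cite{Ozawa}.

The group algebra is the member $q=1$ of the family of Hecke C$^\ast$-algebras $\Hq(W)$, where $q=(q_s)_{s\in S}$. All of them are contained in $\fA(W):=C(\oW)\rtimes_rW$, so the quotient map $\pi$ sends them into
\[
\fB(W):=C(\partial W)\rtimes_rW.
\]
By \cite[Corollary 0.6]{Klisse}, $\pi$ is injective on $\Hq(W)$ when $q$ lies outside a set $\mathcal R'$ defined by the convergence of the growth series of $W$. If $\partial W$ is a $W$-boundary, this gives an embedding $I(\Hq(W))\hookrightarrow I(C_r^\ast(W))$, and \cite[Remark 4.13]{Klisse} asks whether it is onto. We are not aware of an earlier answer for any $q\neq1$. Our first theorem extends the boundary theorem to all parameters and shows that its range is optimal.

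\begin{theorem}\label{A}
Let $(W,S)$ be a Coxeter system of finite rank with $W$ infinite. The following are equivalent:
\begin{enumerate}
\item $(W,S)$ is irreducible and of non-affine type;
\item $W\curvearrowright\partial W$ is a boundary action;
\item $\pi(\Hq(W))\subseteq\fB(W)$ is essential for some $q$;
\item $\pi(\Hq(W))\subseteq\fB(W)$ is essential for every $q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{B}
Let $(W,S)$ be irreducible, of finite rank and of non-affine type, and let $q\notin\mathcal R'$. Then the natural embeddings
\[
\Hq(W)\hookrightarrow\fB(W)\hookrightarrow I(C_r^\ast(W))
\]
make $I(C_r^\ast(W))$ an injective envelope of $\Hq(W)$. The inclusion is the only completely positive map $\fB(W)\to I(C_r^\ast(W))$ which fixes $\Hq(W)$ pointwise.
\end{corollary}

Thus the single nuclear algebra $\fB(W)$ provides, for all of these Hecke algebras at once, a tight nuclear embedding of the kind conjectured in \cite{Ozawa}.

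The proof for $q=1$ uses that the unitaries of the group normalize $C(\partial W)$. The generators of a Hecke algebra do not have this property. We use instead that the basis elements $T_w$ can have large norm, and that the vectors on which they are large are concentrated near one boundary point. This leads to a stronger result. For $x\in\oW$ let $\rho_x$ be the regular representation of $\fA(W)$ on $\ell^2(W)$ induced by evaluation at $x$. Its restriction to $C_r^\ast(W)$ is the left regular representation, whatever $x$ is. As soon as one parameter differs from $1$, the restriction to the Hecke algebra determines the orbit of a typical point $x$.

\begin{theorem}\label{C}
Let $(W,S)$ be irreducible, of finite rank and of non-affine type. There is a comeager set $\Omega\subseteq\partial W$ such that for every $q\neq1$ and every $x\in\Omega$ the following hold:
\begin{enumerate}
\item the restriction of $\rho_x$ to $\Hq(W)$ is irreducible, and it is disjoint from the restriction of $\rho_y$ for every $y\in\oW\setminus Wx$;
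\item $\rho_x$ is the only completely positive map $\fA(W)\to\cB(\ell^2(W))$ which extends this restriction;
\item every vector state of $\rho_x$ is the only state of $\fA(W)$ with its values on $\Hq(W)$.
\end{enumerate}
\end{theorem}

For word hyperbolic groups we determine exactly which points behave in this way. The answer involves the surjection $\phi:\partial W\to\partial_hW$ onto the Gromov boundary from \cite[Theorem 0.1]{Klisse}.

\begin{theorem}\label{D}
Let $(W,S)$ be of finite rank and word hyperbolic, let $q_s\neq1$ for all $s\in S$, and let $x\in\partial W$. The restriction of $\rho_x$ to $\Hq(W)$ is irreducible if and only if $\phi(x)$ has trivial stabilizer. In that case all three conclusions of Theorem \ref{C} hold for $x$.
\end{theorem}

In infinite rank there is no need to pass to a quotient.

\begin{theorem}\label{E}
Let $(W,S)$ be irreducible and of countably infinite rank, and assume that $W$ is not locally finite. Then $\Hq(W)\subseteq\fA(W)$ is essential for every $q$.
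\end{theorem}

Several of the ideas we use come from elsewhere. Strongly separated walls are due to Behrstock and Charney \cite{BC} and were developed by Caprace and Sageev \cite{CS}. Our regular points are modeled on those of Fern\'os \cite{Fernos}, and the recurrence condition defining $\Omega$ is a variant of the Myrberg condition used in \cite{MWY}. The expansion of $T_w$ into foldings is a form of the alcove walk calculus, see \cite{Ram}. Property (2) of Theorem \ref{C} is the unique extension property of Arveson \cite{Arveson}. For related results on other classes of boundary representations see Kuhn and Steger \cite{KS} for free groups and Bader and Dymara \cite{BD} for right-angled hyperbolic buildings. The dynamical statement of Corollary \ref{dynamics} is that of \cite{MWY}. We include an elementary proof because we need the lemmas which lead to it.\\

\noindent\emph{Structure.} Section \ref{s1} fixes the notation and lists the results that we quote. Section \ref{s2} treats the geometry of half-spaces and constructs the set $\Omega$. In Section \ref{s3} we prove Theorems \ref{C} and \ref{D}. Section \ref{s4} contains the proofs of Theorem \ref{A}, Corollary \ref{B} and Theorem \ref{E}.

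\section{Preliminaries and notation}\label{s1}

\subsection{General notation}
Representations and inclusions of unital C$^\ast$-algebras are unital, and ``u.c.p.'' stands for unital completely positive. Coxeter systems have finite rank, except in Subsection \ref{infinite}. We write $|\cdot|$ for the word length and $d(v,w):=|v^{-1}w|$.

\subsection{Half-spaces and roots}
For $s\in S$ put $h_s:=\{w\in W\mid |sw|<|w|\}$. A \emph{half-space} is a set $h=wh_s$ with $w\in W$ and $s\in S$. Its reflection is $r_h:=wsw^{-1}$, and its complement $h^\ast=r_hh$ is again a half-space. The pair $\{h,h^\ast\}$ is a \emph{wall} with \emph{sides} $h$ and $h^\ast$. Walls correspond bijectively to reflections. We call $h$ \emph{positive} if $e\notin h$. A wall \emph{cuts} a set if both of its sides meet the set. Two walls \emph{cross} if each of them cuts both sides of the other. Two half-spaces are \emph{nested} if one contains the other.

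We use the following standard facts, see \cite{AB,BB,Davis,Humphreys}.
\begin{enumerate}[label=(C\arabic*)]
\item Half-spaces are convex, and $d(u,v)$ is the number of walls which separate $u$ from $v$. If $v=s_1\cdots s_n$ is reduced, the positive half-spaces containing $v$ are the $n$ distinct sets $s_1\cdots s_{j-1}h_{s_j}$.
\item If $u,v\in h$, then $d(u,r_hv)>d(u,v)$.
\item The group $W$ acts faithfully on the real vector space $V$ with basis $(\alpha_s)_{s\in S}$ and preserves the form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The coefficients of a root $w\alpha_s$ are all non-negative or all non-positive. There is an equivariant bijection $h\mapsto\alpha_h$ from half-spaces to roots with $\alpha_{h_s}=\alpha_s$. It takes positive half-spaces to positive roots, and $r_h\nu=\nu-2B(\nu,\alpha_h)\alpha_h$. The walls of $h$ and $k$ cross if and only if $|B(\alpha_h,\alpha_k)|<1$.
\item If $(W,S)$ is irreducible, the orbit of any root spans $V$. An irreducible system is of \emph{spherical type} if $B$ is positive definite, of \emph{affine type} if $B$ is positive semidefinite and degenerate, and of \emph{non-affine type} otherwise. In these three cases $W$ is finite, a Euclidean reflection group, and non-amenable, respectively.
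\end{enumerate}

\begin{lemma}\label{chamber}
Let $W'$ be generated by the reflections of a family of walls, and let $\mathcal S$ be the set of $W'$-translates of their sides. For all $u,v\in W$ there is $w\in W'$ such that $wu$ and $v$ lie in the same members of $\mathcal S$.
\end{lemma}

\begin{proof}
Choose $w\in W'$ with $d(wu,v)$ minimal. If $h\in\mathcal S$ contained $v$ but not $wu$, then $r_h\in W'$ and $d(r_hwu,v)<d(wu,v)$ by (C2). Since $\mathcal S$ is closed under complements, the claim follows.
\end{proof}

\subsection{The compactification}
By \cite[Sections 2 and 3]{Klisse}, $\oW$ is a compact metrizable $W$-space which contains $W$ as a dense, open and discrete subset, and every point of $\partial W$ is the limit of a geodesic ray starting at $e$. The algebra $C(\oW)\subseteq\ell^\infty(W)$ is generated by the characteristic functions of the cones of the weak order. Every cone is a finite intersection of half-spaces and every $h_s$ is a cone. Hence $C(\oW)$ is also generated by the characteristic functions $\chi_h$ of the half-spaces.

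We identify a finite Boolean combination of half-spaces with its closure in $\oW$. These closures are exactly the clopen subsets of $\oW$, and the identification respects the Boolean operations. A clopen set meets $\partial W$ if and only if it is infinite. Every point of $\partial W$ lies in infinitely many positive half-spaces. We fix a metric on $\oW$ which induces its topology.

\subsection{Hecke C$^\ast$-algebras}\label{hecke}
A \emph{parameter} is a tuple $q=(q_s)_{s\in S}$ of positive numbers with $q_s=q_t$ whenever $s$ and $t$ are conjugate. We write $q\neq1$ if some $q_s$ differs from $1$. Put $p_s:=q_s^{-1/2}(q_s-1)$, and $p_h:=p_s$ for $h\in Wh_s$. Let $\lambda$ be the left regular representation. The algebra $\Hq(W)\subseteq\cB(\ell^2(W))$ is generated by the self-adjoint operators
\[
T_s:=\lambda_s+p_s\chi_{h_s},\qquad s\in S.
\]
The product $T_w:=T_{s_1}\cdots T_{s_n}$ does not depend on the reduced expression $w=s_1\cdots s_n$. The algebra $\Hq(W)$ commutes with the self-adjoint operators $T_s^r$, where $T_s^r\delta_w=\delta_{ws}$ if $|ws|>|w|$ and $T_s^r\delta_w=\delta_{ws}+p_s\delta_w$ otherwise.

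By \cite[Section 4]{Klisse}, the C$^\ast$-algebra generated by $\lambda(W)$ and $C(\oW)$ is $\fA(W)$, the kernel of $\pi:\fA(W)\to\fB(W)$ consists of the compact operators, and both algebras are nuclear. The set $\mathcal R'$ consists of the $q$ for which the growth series of $W$ converges at $(\min\{q_s,q_s^{-1}\})_{s\in S}$.

For $x\in\oW$ the representation $\rho_x$ of $\fA(W)$ on $\ell^2(W)$ is given by
\[
\rho_x(\lambda_w)\delta_g=\delta_{wg},\qquad \rho_x(f)\delta_g=f(gx)\delta_g.
\]
If $x\in\partial W$, it factors through $\fB(W)$, and it is faithful on $\fB(W)$ if $Wx$ is dense in $\partial W$. The vector $\rho_x(T_w)\delta_e-\delta_w$ is a linear combination of vectors $\delta_g$ with $|g|<|w|$. Therefore $\delta_e$ is cyclic for $\rho_x(\Hq(W))$.

Let $\epsilon:W\to\{\pm1\}$ be the character with $\epsilon(s)=-1$ exactly if $q_s<1$. The automorphism $\theta$ of $\fA(W)$ given by $\theta(f\lambda_w)=\epsilon(w)f\lambda_w$ carries $\Hq(W)$ onto the Hecke algebra with parameters $\max\{q_s,q_s^{-1}\}$, and $\rho_x\circ\theta$ is unitarily equivalent to $\rho_x$. This will allow us to assume that $p_s\geq0$ for all $s$.

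\subsection{Essential extensions}\label{essential}
An inclusion $A\subseteq C$ of C$^\ast$-algebras is \emph{essential} if every u.c.p.\ map $C\to\cB(\cH)$ which is completely isometric on $A$ is completely isometric. The injective envelope $I(A)$ is the unique injective essential extension of $A$, and the identity is the only u.c.p.\ map $I(A)\to I(A)$ which fixes $A$ pointwise, see \cite{Hamana1,Paulsen}.

A compact $G$-space $X$ is a \emph{$G$-boundary} if the orbit closure of every probability measure on $X$ contains all point masses. In that case there are inclusions of C$^\ast$-algebras
\begin{equation}\label{HKK}
C_r^\ast(G)\subseteq C(X)\rtimes_rG\subseteq I(C_r^\ast(G)),
\end{equation}
by \cite[Theorem 3.4]{Hamana2} and \cite[Theorem 3.11]{KK}, and both are essential. An infinite compact $G$-space $X$ is a $G$-boundary if
\begin{equation}\label{extreme}
\text{for all non-empty open }Y,Y'\subseteq X\text{ some }g\in G\text{ maps }X\setminus Y\text{ into }Y'.
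\end{equation}
Indeed, $X$ has arbitrarily many disjoint non-empty open subsets, so $Y$ can be chosen to have arbitrarily small mass for a given measure.

\section{Half-spaces and boundary points}\label{s2}

In Subsections \ref{nested} and \ref{action} the system $(W,S)$ is irreducible and of non-affine type.

\subsection{Nested half-spaces}\label{nested}
The first lemma is a version of the known discreteness of root systems, compare \cite{HLR}.

\begin{lemma}\label{discrete}
Let $F\subseteq V$ be a spanning set. Only finitely many roots $\beta$ satisfy $|B(\nu,\beta)|\leq1$ for all $\nu\in F$. In particular, there are roots $\alpha,\beta$ with $|B(\alpha,\beta)|>1$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, the smallest eigenvalue $-\mu<0$ of the Gram matrix of $B$ has an eigenvector with entries $c_s>0$. Put $\nu_0:=\sum_sc_s\alpha_s$ and $f:=-B(\nu_0,\cdot)$, so that $f(\alpha_s)=\mu c_s$. A root $\beta=\sum_sb_s\alpha_s$ satisfies $|f(\beta)|=\mu\sum_sc_s|b_s|$. Hence the roots in the statement form a bounded subset of $V$. Since $B(\beta,\beta)=1$ for all roots, $f$ is bounded below on the positive roots by a positive constant.

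Let $v=s_1\cdots s_n$ be reduced. Then
\[
v\nu_0=\nu_0+2\mu\sum_{j=1}^nc_{s_j}\,s_1\cdots s_{j-1}\alpha_{s_j},
\]
and the roots in this sum are positive. Thus $f(v\nu_0)\to\infty$ as $|v|\to\infty$. If $\alpha_h$ ranges over a bounded set, so does $r_h\nu_0$, and hence $r_h$ ranges over a finite set. This proves the first claim. The second follows because there are infinitely many roots.
\end{proof}

\begin{lemma}\label{transitive}
Let $h$ be a half-space.
\begin{enumerate}[label=(\alph*)]
\item Every wall has a side which is joined to $h$ by a finite sequence of half-spaces in which consecutive terms are nested.
\item Every half-space has a translate inside $h$.
\item There are half-spaces $h\supseteq h_1\supseteq\dots\supseteq h_m$ whose roots span $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the graph whose vertices are the walls, two walls being adjacent if they do not cross. If two walls are adjacent, each side of the first is nested with some side of the second. So it suffices to show that this graph is connected.

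Choose roots $\alpha,\beta$ with $|B(\alpha,\beta)|>1$, and let $\mathcal C$ be the component which contains their walls. A reflection in a wall of $\mathcal C$ fixes that wall and hence preserves $\mathcal C$. Let $g$ be the product of the reflections in $\alpha$ and $\beta$. On the span of $\alpha$ and $\beta$ it has determinant $1$ and trace $4B(\alpha,\beta)^2-2>2$. So $\alpha=\nu_++\nu_-$ with $g\nu_\pm=t^{\pm1}\nu_\pm$ for some $t>1$.

Let $\gamma$ be a root whose wall is not in $\mathcal C$. This wall crosses all walls of $\mathcal C$, so
\[
B(\gamma,g^n\alpha)=t^nB(\gamma,\nu_+)+t^{-n}B(\gamma,\nu_-)
\]
is bounded for $n\in\mathbb Z$. Hence $B(\gamma,\alpha)=0$, and the reflection in $\gamma$ fixes $\alpha$ and preserves $\mathcal C$. Thus all reflections preserve $\mathcal C$, and the complement of $\mathcal C$ is $W$-invariant. It follows that $\gamma$ is orthogonal to $W\alpha$. By (C4) this contradicts $B(\gamma,\gamma)=1$.

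(b) The relation ``a translate of $k$ lies in $l$'' is transitive, and it holds for $l=k^\ast$. It holds in both directions for nested half-spaces, because $l\subseteq k$ implies $r_lr_kk=r_lk^\ast\subseteq r_ll^\ast=l$. Now apply (a).

(c) Let $V_k$ be the span of the roots of all half-spaces contained in $k$. By (b) these spaces all have the same dimension, so they coincide for nested half-spaces. By (a), $V_k$ then contains every root, so $V_k=V$ for all $k$. We can therefore choose each $h_{i+1}\subseteq h_i$ with root outside the span of the previous roots, until this span is $V$.
\end{proof}

In particular every half-space properly contains another one, and so half-spaces are infinite.

\begin{definition}
For half-spaces $k\subseteq h$ we write $k\Subset h$ if no wall cuts both $k$ and $h^\ast$. Equivalently, every wall which cuts $k$ has a side contained in $h$.
\end{definition}

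\begin{lemma}\label{separated}
Every half-space $h$ contains a half-space $k\Subset h$. It also contains any finite number of pairwise disjoint half-spaces.
\end{lemma}

\begin{proof}
For a half-space $l$ let $X(l)$ be the set of walls which cross the wall of every half-space contained in $l$. It is finite by Lemmas \ref{discrete} and \ref{transitive}(c), and $l'\subseteq l$ implies $X(l)\subseteq X(l')$. By Lemma \ref{transitive}(b) all these sets have the same cardinality, so they coincide for nested half-spaces. By Lemma \ref{transitive}(a), every wall has a side $l'$ with $X(l')=X(l)$. No wall crosses itself, so $X(l)=\emptyset$.

Take $h\supseteq h_1\supseteq\dots\supseteq h_m$ as in Lemma \ref{transitive}(c). A wall which cuts $h_m$ and $h^\ast$ crosses the wall of each $h_i$, so there are only finitely many such walls. For each of them in turn, pass to a smaller half-space $k\subseteq h_m$ whose wall it does not cross. As it cuts $h^\ast\subseteq k^\ast$, it does not cut $k$. After finitely many steps we have $k\Subset h$.

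By iteration we get a strictly decreasing sequence $k_1\Supset k_2\Supset\cdots$. No element of $W$ lies in all $k_n$, by (C1). So for large $n$ a given wall has no side in $k_n$, and then it does not cut $k_{n+1}$. Hence for any finite set of walls there is a half-space which none of them cuts.

We now find three disjoint half-spaces. If $m_{st}<\infty$ for some $s\neq t$, take a half-space which is cut by no wall of the finite group $\langle s,t\rangle$. By Lemma \ref{chamber} it has a translate in each of the four quadrants formed by the crossing walls of $h_s$ and $h_t$. Otherwise $|S|\geq3$ and the half-spaces $h_s$ are pairwise disjoint. In both cases some half-space contains two disjoint ones. By Lemma \ref{transitive}(b) every half-space does, and the second claim follows by induction.
\end{proof}

\subsection{The action on the boundary}\label{action}

\begin{proposition}\label{basis}
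Every infinite clopen subset of $\oW$ contains a half-space.
\end{proposition}

\begin{proof}
We may assume that the set is an intersection $Y=h_1\cap\dots\cap h_m$ of half-spaces. Choose distinct elements $w_n\in Y\cap W$. After passing to a subsequence, there is $I\subseteq\{1,\dots,m\}$ such that $w_n^{-1}h_i=:k_i$ is independent of $n$ for $i\in I$, while for each $i\notin I$ the half-spaces $w_n^{-1}h_i$ are pairwise distinct. All of them contain $e$.

Let $W'$ and $\mathcal S$ be associated with the walls of the $k_i$ as in Lemma \ref{chamber}. The elements $w_n^{-1}w_1$ fix each $k_i$, so they commute with $W'$ and fix every member of $\mathcal S$. Thus the pointwise stabilizer $G$ of $\mathcal S$ is infinite.

We claim that some half-space contains no member of $\mathcal S$. Otherwise take half-spaces $a_1\supseteq\dots\supseteq a_r$ whose roots span $V$, and $b,b'\in\mathcal S$ with $b\subseteq a_r$ and $b'\subseteq a_1^\ast$. The half-spaces which contain $b$ and are disjoint from $b'$ form a finite $G$-invariant set, and their roots span $V$. Since $G$ acts faithfully on $V$, it is finite, a contradiction.

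By the claim and Lemma \ref{separated} there is a half-space $k$ which is cut by no wall with sides in $\mathcal S$. By Lemma \ref{chamber} we may translate $k$ by an element of $W'$ so that $k\subseteq k_i$ for all $i\in I$. Choose disjoint half-spaces $l'_0,\dots,l'_m\subseteq k$ and half-spaces $l_j\Subset l'_j$. Any wall cuts at most one of the $l_j$. Only finitely many walls separate $e$ from a given element of $l_j$. Hence, for large $n$ and $i\notin I$, the half-space $w_n^{-1}h_i$ meets every $l_j$, and so it contains all but at most one of them. It follows that $w_nl_j\subseteq Y$ for some $j$.
\end{proof}

\begin{corollary}[{\cite[Theorem C]{MWY}}]\label{dynamics}
The action $W\curvearrowright\partial W$ is a topologically free boundary action.
\end{corollary}

\begin{proof}
The boundary is infinite by Lemma \ref{separated}. It satisfies \eqref{extreme} by Proposition \ref{basis} and Lemma \ref{transitive}(b).

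Suppose that $w$ fixes a non-empty open subset of $\partial W$ pointwise. Then it fixes $h\cap\partial W$ pointwise for some half-space $h$. For a half-space $k\subseteq h$, the sets $k\setminus wk$ and $wk\setminus k$ miss $\partial W$ and are therefore finite. If one of them were non-empty, the group $\langle r_k,r_{wk}\rangle$ would have finite index by Lemma \ref{chamber}. This is impossible since $W$ is non-amenable. So $w$ fixes the roots of all $k\subseteq h$. They span $V$, and hence $w=e$.
\end{proof}

\subsection{Regular and generic points}
The next definition and lemma apply to every Coxeter system of finite rank.

\begin{definition}
A point $x\in\partial W$ is \emph{regular} if for every neighborhood $O\subseteq\oW$ of $x$ there is a neighborhood $U\subseteq\oW$ of $x$ such that all but finitely many of the positive half-spaces which meet $U$ are contained in $O$.
\end{definition}

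\begin{lemma}\label{small}
Let $x$ be regular and let $v_n\in W$ converge to $x$. Then $v_nw\to x$ for all $w\in W$. If $x$ has trivial stabilizer, then $|v_nwv_n^{-1}|\to\infty$ for all $w\neq e$.
\end{lemma}

\begin{proof}
For the first claim it suffices to treat $w=s\in S$. If it fails, there is a half-space $k\ni x$ whose wall separates $v_n\in k$ from $v_ns$ for infinitely many $n$. No other wall separates these two elements. Hence every half-space $h\neq k$ which contains $x$ contains some $v_ns\notin k$. Infinitely many such $h$ are positive, which contradicts regularity with $O=k$.

If $v_nwv_n^{-1}=g$ for infinitely many $n$, then $gx=\lim v_nw=x$. This gives the second claim.
\end{proof}

Let $(W,S)$ again be irreducible and of non-affine type. If $l\Subset h$ and $h$ is positive, then
\begin{equation}\label{finite}
\text{only finitely many positive half-spaces meet both }l\text{ and }h^\ast.
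\end{equation}
Indeed, the wall of such a half-space cuts $h^\ast$, because $e\in h^\ast$. So it does not cut $l$, and it therefore separates $e$ from all of $l$.

\begin{definition}\label{generic}
Let $\Omega$ be the set of regular points $x\in\partial W$ with trivial stabilizer which have the following property. For any two disjoint positive half-spaces $l,l'$ there is a sequence $v_n\to x$ in $W$ with $v_n^{-1}\in l$ and $v_n^{-1}x\in l'$ for all $n$.
\end{definition}

\begin{proposition}\label{comeager}
The set $\Omega$ is comeager in $\partial W$.
\end{proposition}

\begin{proof}
The points with trivial stabilizer form a comeager set by Corollary \ref{dynamics}. Let $\varepsilon>0$. By Proposition \ref{basis}, every neighborhood of a boundary point contains a positive half-space $h$ of diameter less than $\varepsilon$. Hence the boundary points which lie in some $k\Subset h$, with $h$ of this kind, form a dense open set. By \eqref{finite}, a point which lies in these sets for $\varepsilon=1,\frac12,\frac13,\dots$ is regular.

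Now fix $l$, $l'$ and $\varepsilon$. Consider the open set of all $x\in\partial W$ for which there is $v\in W$ at distance less than $\varepsilon$ from $x$ with $v^{-1}\in l$ and $v^{-1}x\in l'$. It remains to show that this set is dense. Given $h$ as above, choose $v$ with $vl^\ast\subseteq h$. Then $v\in h$ since $e\in l^\ast$, and $v^{-1}\in l$ since $e\notin h$. Moreover $vl'\subseteq h$. So the set contains $vl'\cap\partial W$, which is a non-empty subset of $h$.
\end{proof}

\section{Boundary representations of Hecke algebras}\label{s3}

\subsection{Foldings}
For a half-space $h$ put $F_h:=\lambda_{r_h}\chi_h$, so that $T_s=\lambda_s(1+p_sF_{h_s})$. Let $v=s_1\cdots s_n$ be reduced and put $h_j:=s_1\cdots s_{j-1}h_{s_j}$. Since $\lambda_wF_h\lambda_w^\ast=F_{wh}$, induction on $n$ gives
\begin{equation}\label{fold}
M_v:=\lambda_vT_v^\ast=(1+p_{h_n}F_{h_n})\cdots(1+p_{h_1}F_{h_1}).
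\end{equation}
Note that $T_v=\lambda_vM_{v^{-1}}$.

For $y\in\oW$ let $N(v,y)$ be the number of positive half-spaces which contain both $v$ and $y$, that is, the number of $j$ with $y\in h_j$. This is a locally constant function of $y$. For $y\in W$ it equals the Gromov product $\frac12(|v|+|y|-d(v,y))$. If moreover $y\in h_j$, then (C2) gives $|r_{h_j}y|<|y|$ and $d(v,r_{h_j}y)>d(v,y)$. By continuity,
\begin{equation}\label{drop}
N(v,r_{h_j}y)\leq N(v,y)-1\qquad\text{for all }y\in h_j\subseteq\oW.
\end{equation}

\begin{lemma}\label{bounded}
Let $q$ be a parameter and $P:=\max_s|p_s|$.
\begin{enumerate}[label=(\alph*)]
\item If $x\in\oW$ and $v,g\in W$ satisfy $N(v,gx)\leq K$ for an integer $K$, then $\|\rho_x(M_v)\delta_g\|\leq K!\,(1+P)^K$.
\item Let $x\in\partial W$ be regular and let $Z\subseteq\oW\setminus\{x\}$ be clopen in $\oW$. Then $x$ has a neighborhood $U$ such that the set of operators $\{M_v\chi_Z\mid v\in U\cap W\}$ is finite.
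\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expand the product \eqref{fold}. A term $F_{h_{j_m}}\cdots F_{h_{j_1}}$ vanishes on $\delta_g$ unless $r_{h_{j_{i-1}}}\cdots r_{h_{j_1}}gx\in h_{j_i}$ for every $i$. By \eqref{drop}, there are at most $K-i+1$ such choices of $j_i$ once $j_1,\dots,j_{i-1}$ are given. So the norm is at most $\sum_{m=0}^K\frac{K!}{(K-m)!}P^m\leq K!\,(1+P)^K$.

(b) Apply regularity to the complement of $Z$. This gives a neighborhood $U_1$ of $x$ and an integer $K$ such that $N(v,\cdot)\leq K$ on $Z$ for all $v\in U_1\cap W$. Let $O$ be the intersection of $K+1$ distinct positive half-spaces which contain $x$. By regularity again, there are a neighborhood $U\subseteq U_1\cap O$ of $x$ and a finite set $\mathcal F$ of half-spaces such that every positive half-space which meets $U$ belongs to $\mathcal F$ or is contained in $O$.

Let $v\in U\cap W$. The clopen set $Z_v:=\{y\mid N(v,y)\leq K\}$ contains $Z$ and is disjoint from $O$. By \eqref{drop}, each $F_{h_j}$ leaves the range of $\chi_{Z_v}$ invariant. If $h_j\notin\mathcal F$, then $h_j\subseteq O$ and $F_{h_j}\chi_{Z_v}=0$. Thus $M_v\chi_Z$ does not change if the factors with $h_j\notin\mathcal F$ are deleted from \eqref{fold}. As the $h_j$ are distinct, only finitely many products remain.
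\end{proof}

\subsection{Rigid points}

\begin{definition}
A point $x\in\partial W$ is \emph{$q$-rigid} if it has trivial stabilizer and the following holds for every representation $\rho$ of $\fA(W)$ on a Hilbert space $\cH$. If a bounded operator $L:\ell^2(W)\to\cH$ satisfies $L\rho_x(a)=\rho(a)L$ for all $a\in\Hq(W)$, then it does so for all $a\in\fA(W)$.
\end{definition}

\begin{lemma}\label{consequences}
A $q$-rigid point satisfies conclusions (1), (2) and (3) of Theorem \ref{C}.
\end{lemma}

\begin{proof}
Since $x$ has trivial stabilizer, $\rho_x$ is an irreducible representation of $\fA(W)$. It is disjoint from $\rho_y$ for $y\notin Wx$, as one sees on $C(\oW)$. Rigidity transfers both facts to the restrictions, which gives (1).

For (2), write a completely positive extension as $L^\ast\rho(\cdot)L$ by Stinespring's theorem, where $L$ is an isometry. The extension is multiplicative on $\Hq(W)$, so $L$ intertwines the two actions of $\Hq(W)$. It therefore intertwines $\rho_x$ and $\rho$, and $L^\ast\rho(\cdot)L=\rho_x$.

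For (3), let $\xi\in\ell^2(W)$ be a unit vector, and let $(\rho,\eta)$ be the GNS representation of a state which agrees on $\Hq(W)$ with the vector state of $\xi$. By (1), the map $\rho_x(a)\xi\mapsto\rho(a)\eta$, $a\in\Hq(W)$, extends to an isometry on all of $\ell^2(W)$. By rigidity it intertwines $\rho_x$ and $\rho$, so the two states agree.
\end{proof}

The following criterion is the main step of the paper.

\begin{proposition}\label{criterion}
Let $x\in\partial W$ be regular with trivial stabilizer. Assume that for every $m\geq1$ there are distinct positive half-spaces $k_1,\dots,k_m$ with $p_{k_i}\neq0$ and a sequence $v_n\to x$ in $W$ such that, for each $i$,
\begin{equation}\label{hyp}
v_n^{-1}\in k_i\ \text{ and }\ v_n^{-1}x\notin k_i\ \text{ for all }n,\qquad \sup_nN(v_n^{-1},r_{k_i}v_n^{-1}x)<\infty.
\end{equation}
Then $x$ is $q$-rigid.
\end{proposition}

\begin{proof}
By Subsection \ref{hecke} we may assume that all $p_s$ are non-negative. Let $p$ be the smallest non-zero one. After discarding finitely many terms, the sequence belonging to $m$ stays within distance $1/m$ of $x$. Let $G\subseteq W$ be the union of all these sequences. Every neighborhood of $x$ contains all but finitely many elements of $G$.

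Let $\rho$ be a representation of $\fA(W)$ on $\cH$ and put
\begin{align*}
\cH_x&:=\{\xi\in\cH\mid\rho(f)\xi=f(x)\xi\text{ for all }f\in C(\oW)\},\\
\mathcal D&:=\{\eta\in\cH\mid\textstyle\sup_{v\in G}\|\rho(T_v^\ast)\eta\|<\infty\}.
\end{align*}

\emph{Claim.} We have $\cH_x=\mathcal D^\perp$.

\emph{Proof of the claim.} By Lemma \ref{bounded}(b), $\mathcal D$ contains the range of $\rho(\chi_Z)$ for every clopen set $Z\not\ni x$. The common kernel of these projections is $\cH_x$. Hence $\mathcal D^\perp\subseteq\cH_x$.

Conversely, let $\xi\in\cH_x$ be a unit vector. The points $gx$, $g\in W$, are distinct. So the vectors $\xi_g:=\rho(\lambda_g)\xi$ are orthonormal, and $\delta_g\mapsto\xi_g$ identifies $\rho_x$ with a subrepresentation of $\rho$. Fix $m$, take the corresponding $k_i$ and $v_n$, and write $r_i:=r_{k_i}$. Define
\[
\zeta_n:=\frac1m\sum_{i=1}^mp_{k_i}^{-1}\,\xi_{r_iv_n^{-1}},\qquad
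\eta_n:=\rho(T_{v_n})\zeta_n=\rho(\lambda_{v_n}M_{v_n^{-1}})\zeta_n.
\]
Then $\|\zeta_n\|\leq p^{-1}m^{-1/2}$. The sequence $(\eta_n)_n$ lies in the closed span of the $\xi_g$, and it is bounded by \eqref{hyp} and Lemma \ref{bounded}(a). We compute its coefficients.

The positive half-space $k_i$ contains $v_n^{-1}$, so $p_{k_i}F_{k_i}$ is one of the terms in the expansion of $M_{v_n^{-1}}$. Since $r_iv_n^{-1}x\in k_i$, this term maps $\xi_{r_iv_n^{-1}}$ to $p_{k_i}\xi_{v_n^{-1}}$. All terms have non-negative matrix entries with respect to the $\xi_g$. Therefore $\langle\eta_n,\xi\rangle\geq1$.

For $g\neq e$ we have
\[
\langle\eta_n,\xi_g\rangle=\langle\rho(\lambda_{v_n})\zeta_n,\rho(M_{v_n})\xi_g\rangle.
\]
Apply Lemma \ref{bounded}(b) to a clopen set which contains $gx$ but not $x$. It shows that the vectors $\rho(M_{v_n})\xi_g$ range over a finite set. On the other hand, $\rho(\lambda_{v_n})\zeta_n$ is a combination, with fixed coefficients, of the vectors $\xi_{v_nr_iv_n^{-1}}$. These tend weakly to zero by Lemma \ref{small}. Hence $\langle\eta_n,\xi_g\rangle\to0$.

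It follows that a subsequence of $(\eta_n)_n$ converges weakly to $c\xi$ for some $c\geq1$. For $\eta\in\mathcal D$ we obtain
\[
|\langle\xi,\eta\rangle|\leq\limsup_n|\langle\zeta_n,\rho(T_{v_n}^\ast)\eta\rangle|\leq\frac{1}{p\sqrt m}\,\sup_{v\in G}\|\rho(T_v^\ast)\eta\|.
\]
Since $m$ was arbitrary, $\xi\perp\mathcal D$. This proves the claim.

The space $\mathcal D$ is invariant under the commutant of $\rho(\Hq(W))$, and hence so is $\cH_x$. Now let $L:\ell^2(W)\to\cH$ intertwine the two actions of $\Hq(W)$. Applying the last observation to $\rho_x\oplus\rho$, we get $L\delta_e\in\cH_x$. Consequently $L'\delta_g:=\rho(\lambda_g)L\delta_e$ defines a bounded operator which intertwines $\rho_x$ and $\rho$. The operators $L$ and $L'$ agree on $\delta_e$, which is cyclic for $\Hq(W)$. Thus $L=L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{comeager} and Lemma \ref{consequences}, it suffices to verify the hypothesis of Proposition \ref{criterion} for $x\in\Omega$. Fix $m$, and choose $s\in S$ with $p_s\neq0$. By Lemma \ref{transitive} there are half-spaces $h_s=k_1\supsetneq\dots\supsetneq k_m$ in the orbit of $h_s$. Choose $y\in\partial W\setminus k_1$. By Lemma \ref{separated} there are half-spaces $l\Subset h\subseteq k_m$ such that $h$ contains none of the $m$ points $r_{k_i}y$. The set
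\[
\{z\in\oW\mid z\neq e,\ z\notin k_1,\ r_{k_i}z\notin h\text{ for all }i\}
\]
is a clopen neighborhood of $y$, so it contains a half-space $l'$. The half-spaces $l$ and $l'$ are positive and disjoint. Let $(v_n)_n$ be a sequence as in Definition \ref{generic}. The first two conditions of \eqref{hyp} hold because $l\subseteq k_i$ and $l'\subseteq k_i^\ast$. The third follows from \eqref{finite}, because $v_n^{-1}\in l$ and $r_{k_i}v_n^{-1}x\in h^\ast$.
\end{proof}

There are two obstructions to irreducibility which are present for all systems and all parameters. The second one is the failure, at the point $x$, of smallness at infinity in the sense of \cite{Klisse}.

\begin{proposition}\label{obstruction}
Let $x\in\partial W$. Assume that $x$ has non-trivial stabilizer, or that there are $w\in W$ and a sequence $v_n\to x$ in $W$ with $v_nw\not\to x$. Then the restriction of $\rho_x$ to $\Hq(W)$ is reducible.
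\end{proposition}

\begin{proof}
Right translations by elements of the stabilizer commute with $\rho_x$, which settles the first case. In the second case we may assume that $w=s\in S$. After passing to a subsequence, one fixed wall separates $v_n$ from $v_ns$ for all $n$. So $r:=v_nsv_n^{-1}$ does not depend on $n$.

The unitary $U_n:\delta_g\mapsto\delta_{gv_n}$ carries $\rho_{v_n}$ to the identity representation. Hence $R_n:=U_n^\ast T_s^rU_n$ commutes with $\rho_{v_n}(\Hq(W))$, and $\langle R_n\delta_e,\delta_r\rangle=1$. For every $a\in\fA(W)$ we have $\rho_{v_n}(a)\to\rho_x(a)$ strongly. So every weak limit point of the bounded sequence $(R_n)_n$ commutes with $\rho_x(\Hq(W))$, and it is not a scalar.
\end{proof}

\subsection{Word hyperbolic Coxeter groups}
Let $W$ be word hyperbolic. By \cite[Corollary 3.4]{Klisse}, the identity of $W$ extends to a continuous equivariant surjection $\phi:\oW\to W\cup\partial_hW$. We recall some standard facts from \cite{GH}. The stabilizer $E$ of a pair $\{a,b\}$ of distinct points of $\partial_hW$ is virtually cyclic. If $E$ is infinite, then its limit set is $\{a,b\}$, it contains the stabilizers of $a$ and of $b$, and it has an element $g$ which fixes $a$ and $b$ and satisfies $g^nw\to a$ and $g^{-n}w\to b$ for all $w\in W$. Every infinite virtually cyclic subgroup of $W$ has a limit set of two points, which is also the limit set of each of its infinite subgroups.

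We also note that for $a\in\partial_hW$ and a half-space $h$,
\begin{equation}\label{wall}
\text{if the wall of }h\text{ cuts }\phi^{-1}(a),\text{ then }r_ha=a.
\end{equation}
Indeed, take sequences in $h\cap W$ and in $h^\ast\cap W$ which converge to $a$. Geodesics between their $n$-th terms contain edges $\{u_n,r_hu_n\}$, and both endpoints of these edges converge to $a$.

\begin{proof}[Proof of Theorem \ref{D}]
``$\Rightarrow$'': Suppose that $\phi(x)$ has non-trivial stabilizer. Then either $x$ has non-trivial stabilizer, or $\phi(y)=\phi(x)$ for some $y\neq x$. In the second case, geodesic rays $v_n\to x$ and $v_n'\to y$ stay at bounded distance, so $v_n'=v_nw$ along a subsequence for a fixed $w$. In both cases Proposition \ref{obstruction} applies.

``$\Leftarrow$'': Suppose that $\phi(x)$ has trivial stabilizer. Then so does $x$. We verify the other hypotheses of Proposition \ref{criterion}, and Lemma \ref{consequences} then completes the proof.

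\emph{Regularity.} By \eqref{wall}, $\phi^{-1}(\phi(x))=\{x\}$. If $x$ is not regular, there are a clopen neighborhood $O$ of $x$, distinct positive half-spaces $k_n$ and elements $u_n,w_n\in k_n\cap W$ with $u_n\to x$ and $w_n\notin O$. The compact set $\phi(\oW\setminus O)$ does not contain $\phi(x)$. Hence the geodesics from $u_n$ to $w_n$ meet a fixed ball around $e$. By convexity every $k_n$ meets this ball, which contradicts (C1).

\emph{Good lines.} Let $v_j=s_1\cdots s_j$ be a geodesic ray which converges to $x$. A \emph{limit line} is a pointwise limit $c:\mathbb Z\to W$ of the geodesics $i\mapsto v_{j_n}^{-1}v_{j_n+i}$, for some sequence $j_n\to\infty$. Write $a:=c(-\infty)$ and $b:=c(+\infty)$ for its endpoints in $\partial_hW$. Let $\mathcal K$ be the infinite set of positive half-spaces which contain $c(i)$ for all sufficiently negative $i$. Call $c$ \emph{good} if $r_kb\neq a$ for infinitely many $k\in\mathcal K$.

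Assume that $c$ is good, and take $m$ such half-spaces $k_1,\dots,k_m$. A geodesic crosses a wall at most once, so $v_{j_n}^{-1}\in k_i$ and $v_{j_n}^{-1}x\notin k_i$ for large $n$. In the Gromov compactification we have $v_{j_n}^{-1}\to a$ and $\phi(r_{k_i}v_{j_n}^{-1}x)\to r_{k_i}b\neq a$. Since $N$ extends the Gromov product, the numbers $N(v_{j_n}^{-1},r_{k_i}v_{j_n}^{-1}x)$ are bounded. All $p_{k_i}$ are non-zero, so a tail of $(v_{j_n})_n$ has the required properties. It remains to find a good limit line.

\emph{Lines which are not good.} We show that the letters of a limit line $c$ which is not good generate a virtually cyclic group. The stabilizer $E$ of $\{a,b\}$ contains $r_k$ for all but finitely many $k\in\mathcal K$. So it is infinite, and we choose $g\in E$ as above.

Consider any wall crossed by $c$, and let $k$ be the side which contains the negative tail of $c$. Suppose that $r_k\notin E$. Then $r_k$ fixes neither $a$ nor $b$, and \eqref{wall} gives $\phi^{-1}(a)\subseteq k$ and $\phi^{-1}(b)\subseteq k^\ast$. Hence $k$ contains all elements of $W$ close to $a$ and none close to $b$, and the same is true of every $g^nk$. Since $g^{-n}w\to b$ for all $w$, the half-spaces $g^nk$ are distinct, and they are positive for large $n$. So infinitely many of them belong to $\mathcal K$. Then $g^nr_kg^{-n}\in E$ for some $n$, a contradiction. Thus $E$ contains the reflections in all walls crossed by $c$. As $c(0)=e$, it follows by induction that $E$ contains all letters of $c$.

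\emph{Existence of a good line.} Let $\ell$ exceed the length of every element of a finite special subgroup, and put $W_j:=\langle s_j,\dots,s_{j+\ell}\rangle$. Suppose that no limit line is good. Every word which occurs infinitely often in $s_1s_2\cdots$ occurs in a limit line, so $W_j$ is virtually cyclic for all $j\geq j_0$, for some $j_0$. The groups $W_j$ and $W_{j+1}$ share the infinite subgroup $\langle s_{j+1},\dots,s_{j+\ell}\rangle$. So all $W_j$ with $j\geq j_0$ have the same two-point limit set $\Lambda$. The ray $s_{j_0}s_{j_0+1}\cdots$ then stays in the stabilizer of $\Lambda$ and converges to a point of $\Lambda$. This point has non-trivial stabilizer and is a translate of $\phi(x)$, a contradiction.
\end{proof}

\begin{remark}
Let $q_s\neq1$ for all $s$. The proof shows that for word hyperbolic groups the two obstructions of Proposition \ref{obstruction} are the only ones. We do not know whether this is true for all Coxeter groups. None of the results below depend on it.
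\end{remark}

\section{Applications to injective envelopes}\label{s4}

\subsection{Systems of finite rank}

\begin{proposition}\label{positive}
Let $(W,S)$ be irreducible and of non-affine type. Then $\pi(\Hq(W))\subseteq\fB(W)$ is essential for every $q$.
\end{proposition}

\begin{proof}
For $q=1$ this follows from Corollary \ref{dynamics} and \eqref{HKK}. Let $q\neq1$ and $x\in\Omega$. The orbit of $x$ is dense, so we may view $\rho_x$ as a faithful representation of $\fB(W)$. Let $\Phi:\fB(W)\to\cB(\cH)$ be u.c.p.\ and completely isometric on $\pi(\Hq(W))$. By Arveson's extension theorem there is a u.c.p.\ map $\Psi:\cB(\cH)\to\cB(\ell^2(W))$ with $\Psi\circ\Phi=\rho_x$ on $\pi(\Hq(W))$. By Theorem \ref{C}(2) this equality holds on all of $\fB(W)$. Hence $\Phi$ is completely isometric.
\end{proof}

\begin{proposition}\label{negative}
Let $W$ be infinite, and let $(W,S)$ be reducible or of affine type. Then there is no $q$ for which $\pi(\Hq(W))\subseteq\fB(W)$ is essential.
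\end{proposition}

\begin{proof}
Put $A:=\pi(\Hq(W))$.

\emph{Case 1:} The system is reducible. Write $W=W_1\times W_2$ with special subgroups $W_1\neq\{e\}$ and $W_2$, where $W_2$ is infinite. Then $\oW=\overline{W_1}\times\overline{W_2}$. The open invariant subset $W_1\times\partial W_2$ of $\partial W$ defines an ideal $J\cong\mathcal K(\ell^2(W_1))\otimes\fB(W_2)$ of $\fB(W)$. The canonical map $\sigma$ from $\fB(W)$ to the multiplier algebra of $J$ sends the generators of $A$ to the operators $T_s\otimes1$ for $s\in S\cap W_1$ and $1\otimes\pi(T_t)$ for $t\in S\cap W_2$. For some $s\in S\cap W_1$, let $u$ be a non-scalar self-adjoint unitary in the algebra generated by $T_s^r\in\cB(\ell^2(W_1))$. The u.c.p.\ map
\[
b\mapsto\Big(\tfrac12\big(\sigma(b)+(u\otimes1)\sigma(b)(u\otimes1)\big),\ b+J\Big)
\]
agrees on $A$ with the faithful homomorphism $b\mapsto(\sigma(b),b+J)$. It annihilates $y\otimes1\in J$, where $y$ is a non-zero operator of finite rank with $uyu=-y$.

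\emph{Case 2:} The system is affine and $|S|\geq3$. An affine Hecke algebra is a finitely generated module over its center, see \cite[Section 3]{Lusztig}. So the dimensions of the irreducible representations of $A$ are bounded by some $n$, and $A$ embeds into a product $M$ of matrix algebras of size at most $n$. This embedding extends to a u.c.p.\ map $\Phi:\fB(W)\to M$. Suppose that $\Phi$ is completely isometric. A C$^\ast$-algebra is its own C$^\ast$-envelope, so $\fB(W)$ is then a quotient of $C^\ast(\Phi(\fB(W)))\subseteq M$. Hence its irreducible representations have dimension at most $n$.

Since $W$ is amenable, every orbit $Wx\subseteq\partial W$ gives an irreducible representation of $\fB(W)$ on $\ell^2(Wx)$. So it suffices to find an infinite orbit. The group $W$ acts on a Euclidean space of dimension at least two. It contains a translation $t\neq e$ which is parallel to a given wall, and a translation $t'$ which is not. Let $x$ be an accumulation point of $(t^j)_{j\geq1}$. Among the strips bounded by consecutive walls parallel to the given one, $x$ lies in the strip which contains $e$. The translates of $x$ by the powers of $t'$ therefore lie in different strips.

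\emph{Case 3:} The group $W=\langle s,t\rangle$ is infinite dihedral. Then $\partial W$ has two points, and $\fB(W)\cong C(\mathbb T,M_2(\mathbb C))$ with
\[
\pi(T_s)(\zeta)=\begin{pmatrix}p_s&1\\1&0\end{pmatrix},\qquad
\pi(T_t)(\zeta)=\begin{pmatrix}0&\bar\zeta\\ \zeta&p_t\end{pmatrix}.
\]
A pair of self-adjoint $2\times2$ matrices with given spectra is determined up to unitary equivalence by the trace of its product, which here is $\zeta+\bar\zeta$. So restriction to the closed upper half of the circle is faithful on $A$. It is not faithful on $\fB(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Corollary \ref{dynamics} gives $(1)\Rightarrow(2)$, and \eqref{HKK} gives $(2)\Rightarrow(3)$ with $q=1$. Proposition \ref{negative} gives $(3)\Rightarrow(1)$. Finally, $(1)\Rightarrow(4)$ is Proposition \ref{positive}, and $(4)\Rightarrow(3)$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
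The first map is injective by \cite[Corollary 0.6]{Klisse}. Both embeddings are essential, by Theorem \ref{A} and \eqref{HKK}. So $I(C_r^\ast(W))$ is an injective essential extension of $\Hq(W)$. A map as in the statement extends to a u.c.p.\ map of $I(C_r^\ast(W))$ into itself which fixes $\Hq(W)$, and this extension is the identity.
\end{proof}

For $q\neq1$ the crossed product can even be recovered from the order of the Hecke algebra.

\begin{corollary}
Let $(W,S)$ be irreducible and of non-affine type, and let $q\neq1$. Every self-adjoint $b\in\fB(W)$ is the least upper bound in $\fB(W)$ of the self-adjoint elements $a\in\pi(\Hq(W))$ with $a\leq b$. Every C$^\ast$-algebra between $\pi(\Hq(W))$ and $\fB(W)$ is primitive.
\end{corollary}

\begin{proof}
Let $x\in\Omega$ and let $\omega$ be a vector state of $\rho_x$. By the Hahn--Banach theorem, the supremum of the numbers $\omega(a)$ is the smallest value at $b$ of a state which agrees with $\omega$ on $\pi(\Hq(W))$. By Theorem \ref{C}(3) it equals $\omega(b)$. So every upper bound $c$ satisfies $\rho_x(c)\geq\rho_x(b)$, and hence $c\geq b$. The second claim holds because $\rho_x$ is faithful and irreducible on every intermediate algebra.
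\end{proof}

\subsection{Systems of infinite rank}\label{infinite}
For countably infinite $S$ we define half-spaces and $\Hq(W)$ as before. We let $\oW$ be the spectrum of the C$^\ast$-algebra generated by the functions $\chi_h$. Then $\fA(W)=C(\oW)\rtimes_rW$ is the C$^\ast$-algebra on $\ell^2(W)$ generated by the operators $\lambda_s$ and $\chi_{h_s}$, $s\in S$.

\begin{proof}[Proof of Theorem \ref{E}]
Proper special subgroups of irreducible affine systems are finite. So $S$ is the union of finite sets $S_1\subsetneq S_2\subsetneq\cdots$ which generate irreducible systems $(W_i,S_i)$ of non-affine type. If $q\neq1$, we arrange that $q_s\neq1$ for some $s\in S_1$.

Minimal coset representatives give a decomposition $\ell^2(W)\cong\ell^2(W_i)\otimes\ell^2(W_i\backslash W)$ in which $\lambda_s$ and $\chi_{h_s}$, for $s\in S_i$, act on the first factor only. This identifies the algebras $\fA(W_i)$ with an increasing sequence of subalgebras of $\fA(W)$ with dense union, and it identifies $\Hq(W_i)$ with a subalgebra of $\Hq(W)$. Proper special subgroups of an infinite irreducible Coxeter group have infinite index \cite[Proposition 4.2]{Deodhar}. Hence $\fA(W_i)$ acts with infinite multiplicity on $\ell^2(W_{i+1})$, and the map $\fA(W_i)\to\fB(W_{i+1})$ is injective.

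Let $q\neq1$, and let $\Phi$ be a u.c.p.\ map on $\fA(W)$ which is completely isometric on $\Hq(W)$. Choose $x\in\partial W_{i+1}$ as in Theorem \ref{C}. By Arveson's theorem there is a u.c.p.\ map $\Psi$ with $\Psi\circ\Phi=\rho_x$ on $\Hq(W_{i+1})$. By Theorem \ref{C}(2) this equality holds on $\fA(W_{i+1})$. Since $\rho_x$ is faithful on $\fA(W_i)$, the map $\Phi$ is completely isometric on $\fA(W_i)$. This holds for every $i$, so $\Phi$ is completely isometric.

Let $q=1$, and let $Y,Y'\subseteq\oW$ be non-empty clopen sets. Their characteristic functions lie in some $C(\overline{W_i})$, so they define infinite clopen subsets of $\overline{W_{i+1}}$. By Proposition \ref{basis} and Lemma \ref{transitive}(b), some $w\in W_{i+1}$ maps the complement of $Y$ into $Y'$. Thus $\oW$ satisfies \eqref{extreme}, and the theorem follows from \eqref{HKK}.
\end{proof}

\end{document}
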